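# Optimisation problems and replica symmetry breaking at finite replica number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments $\overline{Z^n}$ of random K-Satisfiability and of diluted even-spin glasses are computed to exponential order for every real $n<1$, negative values included. They are proved to obey a variational principle over hierarchical order parameters, previously established at $n=0$. For $n<0$ the order parameter consists of several hierarchies with a common root. As an application to optimisation, we obtain all exponential moments of the ground-state energy and the rate function of its downward deviations. We also prove that the limiting ground-state energy is convex in the density of clauses.

## I. Introduction

The replica method studies a disordered system through the moments $\overline{Z^n}$ of its partition function. For finite-connectivity (FC) models such as that of Viana and Bray [2], Monasson [1] proposed that one step of replica symmetry breaking (RSB) is described by a distribution over field distributions. He computed the corresponding functional as $n\to0$ and applied it to 3-Satisfiability. The cavity method [3] later led to the threshold prediction $\alpha_c\simeq4.267$ [4]. Interpolation showed that every number of RSB steps gives a rigorous bound [5,6]. In 2026, Panchenko [7] and OpenAI [8] proved that the infimum of these bounds is exact, and the zero-temperature version is given in [9].

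These theorems concern $n=0$, that is, typical samples. Positive $n$ probes samples that are unusually easy to optimise, and negative $n$ probes unusually frustrated ones. Both regimes have been studied heuristically in FC models [10,11]. Rigorous formulae are available for infinite-connectivity models at $n>0$ [12,13], and the probability that a random formula is satisfiable is known to have an exponential rate [14]. To our knowledge, no RSB formula for FC models has been proved at $n\ne0$.

In this paper we prove such a formula for all $n<1$ (Section II). Section III gives the upper bound, by the interpolation of [5,6]. Section IV gives the matching lower bound, by the cavity scheme of [15]. Section V treats ground states. The longer calculations are in the appendices. The case $n=0$ is recovered, and is not used.

Several devices in the lower bound appear in [8]: an auxiliary hierarchy of power means, marks that select replica trees, the delay of a branching by one level, and a trial order parameter read off a random site. In [8] the necessary identities come from the concentration of a perturbation. The usual convexity proof of such concentration fails for $n<0$, where thermal and sample-to-sample variances enter with opposite signs. We use instead an entropy argument, the pinning lemma [16], which holds for any law of the disorder.

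## II. Order parameter at finite replica number

### A. Models

Fix $K\ge2$ and $\alpha,\beta>0$. The Hamiltonian of $N$ Ising spins is
$$H(S)=\sum_c\varepsilon_c(S_{i(c,1)},\dots,S_{i(c,K)}).$$
The number of clauses $c$ is Poisson with mean $\alpha N$, and the indices are independent and uniform. The costs $\varepsilon_c$ are independent copies of one of the following.

- *K-SAT:* $\varepsilon(s)=\prod_j\mathbf 1\{s_j=\tau_j\}$, with independent unbiased signs $\tau_j$.
- *K-spin, K even:* $\varepsilon(s)=-Js_1\cdots s_K$, with $J$ bounded, symmetric and not identically zero. The case $K=2$ is the Viana–Bray model.

In both cases
$$e^{-\beta\varepsilon(s)}=a(1-F),\qquad F=b\prod_{j=1}^Kf_j(s_j). \tag{1}$$
For K-SAT, $a=1$, $b=1-e^{-\beta}$ and $f_j(s)=\mathbf 1\{s=\tau_j\}$. For the spin models, $a=\cosh\beta J$, $b=-\tanh\beta J$ and $f_j(s)=s$. We shall use three facts: $|F|$ is bounded away from 1; $\mathbb E[h(a)b^p]\ge0$ for all $h\ge0$ and integers $p\ge1$; and either $f_j\ge0$ or $K$ is even.

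For real $m$ put
$$\mathsf M_m[X]=\frac1m\ln\mathbb E e^{mX},\qquad \mathsf d_m(x)=\frac{e^{mx}-1}{m},$$
with $\mathsf M_0=\mathbb E$ and $\mathsf d_0(x)=x$. Conditional versions are defined likewise. The mean $\mathsf M_m$ is non-decreasing in $m$ and in $X$, and is additive over independent variables. With $Z=\sum_Se^{-\beta H(S)}$, we study
$$\varphi_N(n)=\frac1N\mathsf M_n[\ln Z]=\frac1{nN}\ln\overline{Z^n}.$$

### B. Hierarchical Ansatz

Let $n<1$ and $n^+=\max(n,0)$. A *trial* $\pi$ consists of:

- exponents $n^+<m_1<\dots<m_r<m_{r+1}=1$, with $r\ge0$;
- positive weights $w_1,\dots,w_k$ of sum one, with $k=1$ if $n\ge0$;
- measurable functions $s^1,\dots,s^k:[0,1]^{r+2}\to\{\pm1\}$.

Let $\Phi$ be a function of $d$ spins. Give input $q$ its own independent uniform variables $x^q=(x^q_0,\dots,x^q_{r+1})$. Let $\mathcal F_l$ be generated by $\Phi$ and the variables of levels at most $l$. Define
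$$\Delta^j_{r+1}=\Phi\big(s^j(x^1),\dots,s^j(x^d)\big),\qquad \Delta^j_{l-1}=\mathsf M_{m_l}[\Delta^j_l\mid\mathcal F_{l-1}],\qquad T[\Phi]=\sum_jw_j\Delta^j_0. \tag{2}$$
Thus $T[\Phi]$ is a function of $\Phi$ and of the root variables $x_0^q$.

For $k=r=1$, the variables $(x_0,x_1)$ determine a magnetisation, and $x_0$ determines its distribution. The law of this distribution is the order parameter of [1]. For $n<0$ the replicas are first divided into $k$ groups of sizes $nw_j$, each with its own hierarchy. Such a division is reminiscent of the vector breaking of [17].

### C. Expression of the free energy

Let $D$ be Poisson with mean $K\alpha$, and set
$$\Phi_{\rm site}=\ln\sum_{\sigma=\pm1}\exp\Big(-\beta\sum_{c\le D}\varepsilon_c(\sigma,s_{c,2},\dots,s_{c,K})\Big),\qquad \Phi_{\rm cl}=-\beta\varepsilon(s_1,\dots,s_K),$$
$$\mathcal P_n(\pi)=\mathsf M_n\big[T[\Phi_{\rm site}]\big]-(K-1)\alpha\,\mathbb E\,\mathsf d_n\big(T[\Phi_{\rm cl}]\big). \tag{3}$$

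**Theorem 1.** *For both families of models, all $\alpha,\beta>0$ and every real $n<1$,*
$$\lim_{N\to\infty}\varphi_N(n)=\inf_\pi\mathcal P_n(\pi).$$

## III. Upper bound

### A. Layered systems

A *layered system* has a root variable $\omega_0$, independent variables $\omega_1,\dots,\omega_{R+1}$, and exponents $0<\zeta_1<\dots<\zeta_{R+1}=1$. The root contains the clauses. The last variable contains the spins $S$, drawn uniformly. Let $\mathcal F_l=\sigma(\omega_0,\dots,\omega_l)$. Starting from a function $X_{R+1}$, define
$$X_{l-1}=\mathsf M_{\zeta_l}[X_l\mid\mathcal F_{l-1}].$$
If $X_{R+1}=N\ln2-\beta H$, then $X_0=\ln Z$.

The *tilted chain* gives the root a density proportional to $e^{nX_0}$, and gives step $l$ the density $e^{\zeta_l(X_l-X_{l-1})}$. Suppose we add to $X_{R+1}$ a term $\Phi$, possibly involving fresh independent variables. Substitution in the recursion shows that $X_l$ increases by $\Delta_l[\Phi]$, where
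$$\Delta_{R+1}=\Phi,\qquad\Delta_{l-1}=\mathsf M_{\zeta_l}[\Delta_l\mid\mathcal F_{l-1}]. \tag{4}$$
In (4) the means refer to the tilted chain of the original system, and the fresh variables keep their prior law. Likewise, $\mathsf M_n[X_0]$ increases by the tilted mean $\mathsf M_n[\Delta_0]$.

### B. Interpolation

Fix a trial and $t\in[0,1]$. Take a Poisson number of ordinary clauses, with mean $t\alpha N$. Add a Poisson number of cavity clauses, with mean $(1-t)K\alpha N$. Each cavity clause acts on one uniform site and on $K-1$ fresh trial spins.

Using $s^j$ for the trial spins gives a layered system with exponents $m_l$ and root value $X_0^j$. The $k$ systems share their root, which we tilt by $e^{nX}$ with $X=\sum_jw_jX_0^j$. Put $\psi(t)=\mathsf M_n[X]/N$. Then $\psi(1)=\varphi_N(n)$. At $t=0$ the sites are independent, so $\psi(0)=\mathsf M_n[T[\Phi_{\rm site}]]$.

Let $\Delta$ be the change in $X$ caused by a new clause acting on $\nu$ uniform sites and $K-\nu$ trial spins. Let $J_\nu$ be the tilted expectation of $\mathsf d_n(\Delta)$. Differentiating the Poisson laws gives
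$$\psi'(t)=\alpha(J_K-KJ_1),\qquad J_0=\mathbb E\,\mathsf d_n(T[\Phi_{\rm cl}]).$$

In group $j$, put $U_l=1-\exp(m_l\Delta_l[\ln(1-F)])$. Then $U_{r+1}=F$, and
$$U_l=1-\big(1-\mathbb E[U_{l+1}\mid\mathcal F_l]\big)^{m_l/m_{l+1}},\qquad1\le l\le r.$$
Write $V_j=\mathbb E[U_1\mid\mathcal F_0]$ for group $j$. By (1),
$$\mathsf d_n(\Delta)=\mathsf d_n(\ln a)-a^n\,\frac1n\Big[1-\prod_j(1-V_j)^{nw_j/m_1}\Big].$$
For $0<\theta<1$, the function $1-(1-x)^\theta$ has non-negative Taylor coefficients. So does $n^{-1}[\cdots]$ as a function of the $V_j$. This holds for every $k$ when $n<0$, and for $k=1$ when $0\le n<m_1$. Hence
$$\mathsf d_n(\Delta)=\mathsf d_n(\ln a)-a^n\sum_{\mathcal T}c_{\mathcal T}\,\mathbb E\Big[\prod_{v\in\mathcal T}F(v)\,\Big|\,\mathcal F_0\Big],\qquad c_{\mathcal T}\ge0.$$
Here $\mathcal T$ runs over finite trees. The leaves $v$ are replicas, obtained by running the tilted chains of the groups along conditionally independent branches. The series converges absolutely because $|F|$ is bounded away from 1.

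Put $Q_{\mathcal T}=N^{-1}\sum_i\mathbb E_f\prod_vf(S_i^v)$. Let $q_{\mathcal T}$ be the expectation of the same product for a trial spin. Averaging over the new clause gives
$$J_\nu=\mathbb E\,\mathsf d_n(\ln a)-\sum_{\mathcal T}c_{\mathcal T}\,\mathbb E[a^nb^{|\mathcal T|}]\;\mathbb E\big[Q_{\mathcal T}^\nu q_{\mathcal T}^{K-\nu}\big],$$
where $|\mathcal T|$ is the number of leaves. By convexity, $Q^K-KQq^{K-1}+(K-1)q^K\ge0$. Therefore $J_K-KJ_1\le-(K-1)J_0$. Integrating over $t$,
$$\varphi_N(n)\le\mathcal P_n(\pi)\qquad\text{for all }N\text{ and }\pi. \tag{5}$$

## IV. Exactness of the hierarchical Ansatz

### A. Factorisation of cavity increments

In this section and in Appendices A and B, expectations refer to the tilted chain. The norms $\|\cdot\|_p$ also average over independent uniform site indices.

Choose levels $0<j_0<\dots<j_r<j_{r+1}=R+1$ of a layered system, and put $\mathcal H_k=\mathcal F_{j_k}$. Given a history up to level $j_0$ and sites $i_1,\dots,i_d$, continue the chain in $d$ *independent* copies. Read $S_{i_q}$ in copy $q$ and evaluate $\Phi$. Then average backwards, using $\mathsf M_{m_k}$ for the step from $\mathcal H_{k-1}$ to $\mathcal H_k$. Call the result $\Pi_0[\Phi]$. It is a function of the sites and of the history up to $j_0$.

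**Proposition.** *Let $n<1$, $d\ge1$ and $A,\gamma>0$. There are exponents $n^+<m_1<\dots<m_{r+1}=1$ and a layered perturbation with the following properties. The perturbation is bounded independently of $N$, acts on a fixed number of independent uniform sites, and uses finite-valued variables. For every $N$ and every clause density, one can choose the levels $j_k$ so that, whenever $|\Phi|\le A$,*
$$\Big\|\Delta_0[\Phi(S_{i_1},\dots,S_{i_d})]-\mathsf M_{n^+}\big[\Pi_0[\Phi]\mid\mathcal F_0\big]\Big\|_1\le\gamma. \tag{6}$$

The proof occupies Appendices A and B.

### B. Cavity computation

Let $a_N=\mathsf M_n[X_0]$ for the perturbed model, so that $a_N=N\varphi_N(n)+O(1)$. Take as a base the perturbed system on $N$ spins with mean clause number $\alpha N-(K-1)\alpha$. We compare both sizes $N$ and $N+1$ with this base.

The $N$-spin model is obtained by adding a Poisson number of clauses with mean $(K-1)\alpha$. Call their contribution $\Psi$.

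In the $(N+1)$-spin model, the clauses avoiding the last spin have mean number $\alpha N-(K-1)\alpha+O(1/N)$. Those containing it once have mean number $K\alpha+O(1/N)$, and the rest have mean number $O(1/N)$. The perturbation touches the last spin with probability $O(1/N)$. Each of these discrepancies changes $X_0$ by a bounded amount and can be generated independently of the base. Summing over the last spin, we get
$$a_{N+1}-a_N=\mathsf M_n\big[\Delta_0[\Phi_{\rm site}]\big]-\mathsf M_n\big[\Delta_0[\Psi]\big]+O(1/N), \tag{7}$$
where the inputs are base spins at independent uniform sites.

Both $|\Phi_{\rm site}|$ and $|\Psi|$ are bounded by an affine function of a Poisson count. Counts above a large constant therefore contribute arbitrarily little to (7), uniformly in the base. For the remaining counts the Proposition applies. So, given $\gamma'>0$, we can choose the perturbation so that replacing $\Delta_0$ by $\mathsf M_{n^+}[\Pi_0\mid\mathcal F_0]$ changes (7) by at most $\gamma'$.

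We now read a random trial $\pi$ off the base. Its variable $x_0$ selects a uniform site $i$. Its variable $x_k$ drives the chain from $\mathcal H_{k-1}$ to $\mathcal H_k$. Its spin is $S_i$.

- If $n\ge0$, we condition on the history $h$ up to level $j_0$ and start the chain from $h$. There is one group, and $\Pi_0[\Phi]=T[\Phi]$. The two means $\mathsf M_n$, over $h$ given the root and over the root, combine into one.
- If $n<0$, we condition on the root only. The groups are the finitely many histories $h$ extending it, and the weights $w_h$ are their conditional probabilities. Then $\mathbb E[\Pi_0[\Phi]\mid\mathcal F_0]=T[\Phi]$.

The map $T$ is additive over clauses with independent inputs. Given $\pi$, the Poisson formula yields
$$\mathsf M_n[T[\Psi]]=(K-1)\alpha\,\mathbb E\,\mathsf d_n(T[\Phi_{\rm cl}]).$$
Write (3) as $\mathcal P_n=\mathcal S-\mathcal C$. In both cases we have obtained
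$$a_{N+1}-a_N\ge\mathsf M_n[\mathcal S(\pi)]-\mathsf M_n[\mathcal C(\pi)]-\gamma'-O(1/N),$$
where the means are over the random trial. Since $\mathcal S\ge\mathcal C+\inf\mathcal P_n$ pointwise, the difference of means is at least $\inf\mathcal P_n$. Summing over $N$ and letting $\gamma'\to0$ gives $\liminf\varphi_N(n)\ge\inf\mathcal P_n$. Together with (5), this proves Theorem 1. ∎

## V. Application to the K-Satisfiability problem

Let $E_N=\min_SH(S)$. For K-SAT this is the least number of violated clauses. The results of this section also hold for the spin models.

### A. Zero-temperature functional

For real $y$, a zero-temperature trial has arbitrary exponents $y^+<y_1<\dots<y_{r+1}$, and has $k=1$ if $y\ge0$. Define $\mathcal P^\infty_y$ by (2) and (3), with $n$ replaced by $y$, $m_l$ replaced by $y_l$, and
$$\Phi_{\rm site}=-\min_\sigma\sum_{c\le D}\varepsilon_c(\sigma,s_{c,2},\dots,s_{c,K}),\qquad\Phi_{\rm cl}=-\varepsilon(s_1,\dots,s_K).$$

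**Theorem 2.** *For every real $y$,*
$$g(y):=\lim_{N\to\infty}\frac1N\mathsf M_y[-E_N]=\inf_\pi\mathcal P^\infty_y(\pi).$$

*Proof.* Take $\beta>y$ and $n=y/\beta$. Since $0\le\ln Z+\beta E_N\le N\ln2$, the quantity $\mathsf M_y[-E_N]/N$ is within $\ln2/\beta$ of $\varphi_N(n)/\beta$. By Theorem 1, $g(y)$ exists and equals $\lim_{\beta\to\infty}\beta^{-1}\inf\mathcal P_{y/\beta}$.

Setting $y_l=\beta m_l$ turns a trial at inverse temperature $\beta$ into a zero-temperature trial, and
$$0\le\beta^{-1}\mathcal P_{y/\beta}-\mathcal P_y^\infty\le\ln2/\beta.$$
Conversely, every zero-temperature trial arises in this way for all large $\beta$, once a dummy last level is appended. The two infima therefore agree in the limit. ∎

The trial variables are spins, so for K-SAT only integer energies enter the recursion. The fractional fields whose meaning was questioned in [1] need not be introduced. A field $h$ stands for a spin that takes its unfavourable value, at the last level, with probability of order $e^{-2\beta|h|}$.

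### B. Large deviations of the ground-state energy

Put $\Lambda(y)=y\,g(y)=\lim N^{-1}\ln\mathbb Ee^{-yE_N}$. This is a finite convex function on the real line.

**Theorem 3.** *(i) For every $e>0$ in K-SAT, and every real $e$ in the spin models,*
$$\lim_{N\to\infty}\frac1N\ln\mathbb P(E_N\le eN)=\inf_{y\ge0}\ \inf_\pi\ y\,\big[e+\mathcal P^\infty_y(\pi)\big].$$
*(ii) Let $\Lambda$ be differentiable at $y$, of either sign, and let $e=-\Lambda'(y)$. As $\delta\to0$, the upper and lower limits in $N$ of $N^{-1}\ln\mathbb P(|E_N/N-e|\le\delta)$ both tend to $ye+\Lambda(y)$.*

*Proof.* Following [14,18], we interpolate between the system on $N=N_1+N_2$ sites and two independent systems on $N_1$ and $N_2$ sites. For $\lambda>0$, a new clause turns $e^{-\lambda Z}$ into
$$e^{-\lambda aZ}\sum_{p\ge0}\frac{(\lambda aZ)^p}{p!}\langle F\rangle^p,$$
where $\langle\cdot\rangle$ is the Gibbs average. Average over a clause placed in a set $I$ of sites. The $p$-th term becomes $\langle Q_I^K\rangle$ times a non-negative coefficient independent of $I$, where $Q_I=|I|^{-1}\sum_{i\in I}\mathbb E_f\prod_{v\le p}f(S_i^v)$. The value of $Q$ on all sites is the weighted average of its values on the two blocks. Convexity then gives
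$$\mathbb Ee^{-\lambda Z_N}\le\mathbb Ee^{-\lambda Z_{N_1}Z'_{N_2}}.$$
Take $\lambda=e^{\beta u}$ and let $\beta\to\infty$. For all but countably many $u$, and hence for all $u$ by right continuity,
$$\mathbb P(E_N\le u)\ge\mathbb P(E_{N_1}+E'_{N_2}\le u).$$

By Fekete's lemma, the limit $\ell(e)$ in (i) exists and equals the supremum over $N$. It is finite on the stated range and non-decreasing. Taking $N_1=N_2$ shows that it is midpoint concave, hence concave. Chernoff's bound gives $\ell(e)\le ye+\Lambda(y)$ for all $y\ge0$.

For the converse, let $y\ge0$ be a supergradient of $\ell$ at $e$. If $y=0$, then $\ell(e)=\sup\ell=0=\Lambda(0)$. If $y>0$, we insert the bound $\mathbb P(E_N\le u)\le e^{N(\ell(e)-ye)+yu}$ into
$$\mathbb Ee^{-yE_N}=y\int e^{-yu}\,\mathbb P(E_N\le u)\,du$$
on the range $|u|\le CN$. For large $C$ the remaining range is negligible, because $|E_N|$ is at most a constant times the number of clauses. Thus $\Lambda(y)\le\ell(e)-ye$. This proves (i).

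For (ii), tilt the disorder by $e^{-yE_N}$. Chernoff's bound at $y\pm h$, with $h$ small, shows that $E_N/N$ concentrates at $-\Lambda'(y)$ under this tilt. Undoing the tilt gives the claim. ∎

### C. Dependence on the density of clauses

**Theorem 4.** *The limits in Theorems 1 and 2 are concave functions of $\alpha$. In particular, the ground-state energy per variable $-g(0)$ of random K-SAT is convex in $\alpha$.*

The second term of (3) is linear in $\alpha$. Appendix C shows that the first is concave for every trial. Infima and limits preserve concavity, so the theorem follows. For infinite-connectivity models the analogous property is concavity in $\beta^2$ [19].

## VI. Conclusion

The hierarchical order parameter whose first step was introduced in [1] gives the exact exponential growth of $\overline{Z^n}$ for all $n<1$. At zero temperature this covers the whole real axis of the scaled replica number $y$.

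Some questions remain open. We do not know whether a single group suffices when $n<0$. For unusually high energies, Theorem 3 gives the rate only at points of the form $-\Lambda'(y)$, and we do not claim that the rate function is convex there. Our formulae refer to a Poisson number of clauses, a choice that matters when $n\ne0$. Finally, we have not determined how many RSB steps are needed at given $\alpha$ and $n$.

## Appendix A: Decorrelation of the sites

Fix exponents $0<\zeta_1<\dots<\zeta_{R+1}=1$.

### 1. Probes

The only *type* of level $R+1$ is the symbol $\bullet$. A type of level $l\le R$ is a non-empty list $\tau=(\tau_1,\dots,\tau_p)$ of types of level $l+1$. Define observables, all bounded by 1, by
$$G^\bullet(i)=S_i,\qquad G^\tau(i)=\prod_c\mathbb E[G^{\tau_c}(i)\mid\mathcal F_l].$$

A *probe* at site $i$ is a term that can be added to $X_{R+1}$. A probe of type $\bullet$ is $\ln(1+tS_i)$, with $0\le t\le1/2$. A probe of type $\tau$ draws a fresh variable at level $l+1$. With probability $t_c$, this variable selects $c$, and a probe of type $\tau_c$ is applied. With probability $1-\sum_ct_c$, nothing is applied. Every probe is bounded by $\ln2$. The probe with all parameters zero is denoted by 0.

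For probes $a,a'$ of level $l$, placed at $i,i'$ with independent variables, put
$$Y^a=e^{\zeta_l\Delta_l[a]},\qquad Y^{a,a'}=e^{\zeta_l\Delta_l[a+a']}.$$
These take values in $[1/4,9/4]$. They are smooth in the parameters near zero, with bounds on their derivatives that do not depend on the system.

Let $\partial$ denote one derivative in every parameter, evaluated at zero. Write $\theta=\zeta_l/\zeta_{l+1}$ and $(\theta)_p=\theta(\theta-1)\cdots(\theta-p+1)\ne0$. We label the $Y$'s by their types when the parameters vary. By (4),
$$Y^\tau=\Big(1+\sum_ct_cA_c\Big)^\theta,\qquad A_c=\mathbb E[Y^{\tau_c}\mid\mathcal F_l]-1.$$
Hence $\partial Y^\tau=\kappa_\tau G^\tau$, where $\kappa_\bullet=1$ and $\kappa_\tau=(\theta)_p\prod_c\kappa_{\tau_c}$. Define
$$B^{\tau,\tau'}=\frac{\partial Y^{\tau,\tau'}}{\kappa_\tau\kappa_{\tau'}},\qquad\Gamma^{\tau,\tau'}=B^{\tau,\tau'}-G^\tau(i)G^{\tau'}(i').$$
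Note that $\Gamma^{\bullet,\bullet}=0$.

Suppose $\tau'=(\rho)$ has a single entry. Put $A'=\mathbb E[Y^\rho\mid\mathcal F_l]-1$ and $A''_c=\mathbb E[Y^{\tau_c,\rho}\mid\mathcal F_l]-A_c-A'-1$. Then
$$Y^{\tau,\tau'}=\Big(1+\sum_ct_cA_c+t'A'+\sum_ct_ct'A''_c\Big)^\theta.$$
Its derivative in $t_1,\dots,t_p,t'$ at zero is
$$(\theta)_{p+1}A'\prod_cA_c+(\theta)_p\sum_cA_c''\prod_{e\ne c}A_e.$$
Differentiating in the remaining parameters gives
$$\zeta_l\Gamma^{\tau,\tau'}=\zeta_{l+1}\sum_cD^{\tau_c,\rho}\prod_{e\ne c}\mathbb E[G^{\tau_e}(i)\mid\mathcal F_l], \tag{A1}$$
where
$$D^{\tau_c,\rho}=\mathbb E[\Gamma^{\tau_c,\rho}\mid\mathcal F_l]+\operatorname{Cov}\big(G^{\tau_c}(i),G^\rho(i')\mid\mathcal F_l\big).$$

### 2. The perturbation

For each level $b\le R$, take a finite list $\mathcal A_b$ of probes of level $b$, containing 0. A *unit* of level $b$ has a uniform site, which belongs to the root, and a mark $z$ uniform on $\mathcal A_b$, which belongs to level $b$. It applies the probe $z$ at its site, with private variables at the later levels. The perturbation consists of $U$ independent units at each level. It is bounded by $RU\ln2$.

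**Lemma 1.** *There are σ-fields $\mathcal F_{b-1}\subset\mathcal G_b\subset\mathcal F_b$ such that, for all $a,a'\in\mathcal A_b$,*
$$\big\|\mathbb E[Y^{a,a'}\mid\mathcal G_b]-\mathbb E[Y^a\mid\mathcal G_b]\,\mathbb E[Y^{a'}\mid\mathcal G_b]\big\|_1\le CU^{-1/2}.$$
*The constant $C$ depends only on $n$, $R$ and $|\mathcal A_b|$.*

*Proof.* Let $z_1,\dots,z_U$ be the marks of the level-$b$ units. Add two further units, at sites $i,i'$ and with marks $z,z'$. In the tilted chain of this enlarged system the level-$b$ units are exchangeable. The chain rule for mutual information therefore gives
$$\sum_{u=0}^{U-1}I(z;z'\mid\mathcal F_{b-1},z_1,\dots,z_u)=\sum_{u=0}^{U-1}I(z;z_{u+1}\mid\mathcal F_{b-1},z_1,\dots,z_u)\le\ln|\mathcal A_b|.$$
Choose $u$ with the smallest term, and put $\mathcal G_b=\sigma(\mathcal F_{b-1},z_1,\dots,z_u)$. Let $\mu$ be the conditional law of $(z,z')$ given $\mathcal G_b$ and the two sites. By Pinsker's inequality, its mean distance from a product measure is $O(U^{-1/2})$.

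By (4), $\mu(a,a')$ is proportional to $\mathbb E[Y^{a,a'}\mid\mathcal G_b]$, computed in the original system. The quantity in the lemma is thus
$$\frac{\mu(a,a')\mu(0,0)-\mu(a,0)\mu(0,a')}{\mu(0,0)^2}.$$
The numerator vanishes for product measures, and $\mu(0,0)\ge4/(9|\mathcal A_b|^2)$. This proves the bound under the enlarged law.

Adding the two units multiplies the density of the root and of each step by a factor bounded above and below. The bound therefore transfers to the original law. ∎

The derivative $\partial$ is a uniform limit of finite differences. Given $\delta>0$ and finitely many pairs of types, include in the lists the probes occurring in sufficiently accurate finite differences. Then take $U$ large. For each of these pairs, of level $b\le R$, Lemma 1 gives
$$\big\|\mathbb E[\Gamma^{\tau,\tau'}\mid\mathcal G_b]+\operatorname{Cov}\big(G^\tau(i),G^{\tau'}(i')\mid\mathcal G_b\big)\big\|_1\le\delta. \tag{A2}$$
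These choices do not depend on $N$ or on the clauses.

### 3. Covariances

**Lemma 2.** *Let $j\le R-1$, let $\rho_1,\dots,\rho_p$ be types of level $j+2$, and put*
$$g^c_l=\mathbb E[G^{\rho_c}\mid\mathcal F_l],\qquad G=\prod_cg^c_j,\qquad\eta=\sum_c\|g^c_{j+1}-g^c_j\|_2.$$
*Alternatively, let $G(i)=S_i$, with $j=R+1$ and $p=\eta=0$. Write $G_l=\mathbb E[G\mid\mathcal F_l]$. If (A2) holds for the finitely many pairs used below, then for $l<\min(j,R)$,*
$$\big\|\operatorname{Cov}(G(i),G(i')\mid\mathcal F_l)\big\|_1\le\zeta_1^{-1}\big(2\eta+(p+1)\delta\big)^{1/2}+\|G_{l+1}-G_l\|_2^2.$$

*Proof.* Consider two types of level $j$:
$$\tau=((\rho_1),\dots,(\rho_p)),\qquad\tau'=(\rho),\quad\text{where }\rho=(\rho_1,\dots,\rho_p).$$
The first branches at level $j$, and the second one level later. We have $G^\tau=G$. Moreover $G':=G^{\tau'}=\mathbb E[\prod_cg^c_{j+1}\mid\mathcal F_j]$, so $\|G'-G\|_2\le\eta$.

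By (A2) at level $j+1$, the term $D^{(\rho_c),\rho}$ is within $\delta$ in $L^1$ of
$$\operatorname{Cov}\big(\mathbb E[g^c_{j+1}(i)\mid\mathcal G_{j+1}],\ \mathbb E[G^\rho(i')\mid\mathcal G_{j+1}]\ \big|\ \mathcal F_j\big).$$
By Cauchy–Schwarz, this covariance has $L^1$ norm at most $\|g^c_{j+1}-g^c_j\|_2$. Hence (A1) gives
$$\zeta_j\|\Gamma^{\tau,\tau'}\|_1\le\eta+p\delta. \tag{A3}$$
When $G(i)=S_i$, take $\tau=\tau'=\bullet$. Then $G'=G$ and (A3) is trivial.

Put $b=l+1$. Extend both types to level $b$ by repeatedly forming one-entry lists, and let $\Gamma_q$ be the value of $\Gamma$ for the extended pair at level $q$. Define the martingale increments
$$v_b=G_b-\mathbb E[G\mid\mathcal G_b],\qquad v_q=G_q-G_{q-1}\quad(b<q\le j),$$
and define $v'_q$ in the same way from $G'$. Iterating (A1) with one entry gives
$$\zeta_b\Gamma_b=\zeta_j\mathbb E[\Gamma_j\mid\mathcal F_b]+\sum_{q=b+1}^j\zeta_q\,\mathbb E[v_q(i)v'_q(i')\mid\mathcal F_b].$$
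Insert this into (A2) at level $b$ and use (A3). Then replace $v'$ by $v$, which costs at most $\|G\|_2\|G'-G\|_2\le\eta$. We find that the matrix
$$C(i,i')=\sum_{q=b}^j\zeta_q\,\mathbb E[v_q(i)v_q(i')\mid\mathcal G_b]$$
satisfies $\|C\|_1\le2\eta+(p+1)\delta$.

The entries of $C$ are bounded by 1. As $N\times N$ matrices, $C\succeq\zeta_1\operatorname{Cov}(G\mid\mathcal G_b)\succeq0$. Comparing traces of squares,
$$\|\operatorname{Cov}(G\mid\mathcal G_b)\|_1\le\zeta_1^{-1}\|C\|_2\le\zeta_1^{-1}\|C\|_1^{1/2}.$$
Finally,
$$\operatorname{Cov}(G\mid\mathcal F_l)=\mathbb E[\operatorname{Cov}(G\mid\mathcal G_b)\mid\mathcal F_l]+\operatorname{Cov}(\mathbb E[G\mid\mathcal G_b]\mid\mathcal F_l).$$
The last term has $L^1$ norm at most $\|G_{l+1}-G_l\|_2^2$. ∎

## Appendix B: Proof of the Proposition

### 1. Choice of the exponents

Put $m_0=n$ if $n>0$. Otherwise take $m_0\in(0,1)$ with $m_0A^2/2\le\gamma/3$. Set $m_k=m_0c^k$ with $c=m_0^{-1/(r+1)}$, and take $r$ so large that $2(c-1)A\le\gamma/3$.

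For $k=0,\dots,r$, place $L$ of the exponents $\zeta_l$ in $(m_k,m_{k+1})$. Call the corresponding set of levels window $k$. Thus $R=(r+1)L$. We shall choose $j_k$ so that both $j_k$ and $j_k+1$ lie in window $k$.

Put $C_{r+1}=\Phi(S_{i_1},\dots,S_{i_d})$ and $C_{k-1}=\mathsf M_{m_k}[C_k\mid\mathcal H_{k-1}]$. Then $\mathsf M_{m_0}[C_0\mid\mathcal F_0]$ is the output of (4) with every exponent changed by a factor between $1/c$ and $c$.

The output of (4) is monotone in the exponents and 1-Lipschitz in $\Phi$ for the uniform norm. Multiplying all exponents by $\lambda$ turns it into $\lambda^{-1}\Delta_0[\lambda\Phi]$. It follows that
$$\big|\Delta_0[\Phi]-\mathsf M_{m_0}[C_0\mid\mathcal F_0]\big|\le2(c-1)A.$$
If $n\le0$, Hoeffding's lemma lets us replace $\mathsf M_{m_0}$ by $\mathsf M_0$ at a cost of at most $m_0A^2/2$. The mean $\mathsf M_{n^+}$ is Lipschitz in $L^1$ on functions bounded by $A$. It remains to make $\|C_0-\Pi_0\|_1$ arbitrarily small.

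### 2. Polynomial approximation

The *monomial* of rank $r+1$ is $S_i$. A monomial of rank $k\le r$ is a finite product $\prod_c\mathbb E[G_c(i)\mid\mathcal H_k]$, where the $G_c$ are monomials of rank $k+1$.

Let $\Pi_k(h_1,\dots,h_d)$ be the intermediate value in the recursion defining $\Pi_0$, when the copies have histories $h_1,\dots,h_d$ up to level $j_k$. Fix $\gamma_1>0$. We claim that, for $1\le k\le r+1$, the function $e^{m_k\Pi_k}$ is uniformly within $\gamma_1$ of a linear combination of products
$$\prod_qG_q(h_q,i_q),\qquad G_q\in\mathcal M_k\cup\{1\}. \tag{B1}$$
Here $\mathcal M_k$ is a finite set of formal monomials of rank $k$, and the coefficients have total absolute value at most a constant $\Lambda_0$. Both $\mathcal M_k$ and $\Lambda_0$ depend only on $\gamma_1,d,A$ and the $m_k$.

We use descending induction on $k$, for all $\gamma_1$ at once. At $k=r+1$, expand $e^\Phi$ in products of spins. Given the claim at rank $k+1$, averaging over the independent copies replaces each $G_q$ by $\mathbb E[G_q\mid\mathcal H_k]$. We then approximate $x^{m_k/m_{k+1}}$ by a polynomial on a compact interval. This yields the claim at rank $k$.

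Enlarge the sets so that the monomials $G_c$ used to build any element of $\mathcal M_k$ belong to $\mathcal M_{k+1}$.

### 3. Choice of the levels

Choose $j_r,j_{r-1},\dots,j_0$ in this order. When $j_k$ is chosen, the elements of $\mathcal M_{k+1}$ are already definite random variables. Martingale increments are orthogonal, so we can pick $j_k$ with
$$\sum_{G\in\mathcal M_{k+1}}\big\|\mathbb E[G\mid\mathcal F_{j_k+1}]-\mathbb E[G\mid\mathcal F_{j_k}]\big\|_2^2\le\frac{|\mathcal M_{k+1}|}{L-1}.$$
Since $j_{k+1}\ge j_k+2$, every monomial has the form required by Lemma 2.

Take $L$ large and $\delta$ small. Then choose the perturbation so that (A2) holds for all pairs of types that can arise from any of the finitely many choices of the $j_k$. Since $\zeta_1>m_0$, Lemma 2 shows that
$$\chi:=\max_{0\le k\le r}\ \max_{G\in\mathcal M_{k+1}}\big\|\operatorname{Cov}(G(i),G(i')\mid\mathcal H_k)\big\|_1$$
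can be made as small as we wish, uniformly in $N$ and in the clause density.

### 4. Comparison of the two recursions

Let $|W|\le1$, with $W$ not depending on the index $i$. For $G\in\mathcal M_{k+1}$, put $v(i)=\operatorname{Cov}(W,G(i)\mid\mathcal H_k)$, so that $|v|\le1$. By Cauchy–Schwarz,
$$\frac1N\sum_iv(i)^2=\operatorname{Cov}\Big(W,\frac1N\sum_iv(i)G(i)\,\Big|\,\mathcal H_k\Big)\le\Big(\frac1{N^2}\sum_{i,i'}\big|\operatorname{Cov}(G(i),G(i')\mid\mathcal H_k)\big|\Big)^{1/2}.$$
Hence $\|v\|_1\le\chi^{1/4}$. Removing one site at a time, we obtain for $G_q\in\mathcal M_{k+1}\cup\{1\}$
$$\Big\|\mathbb E\Big[\prod_qG_q(i_q)\,\Big|\,\mathcal H_k\Big]-\prod_q\mathbb E[G_q(i_q)\mid\mathcal H_k]\Big\|_1\le d\chi^{1/4}.$$

Now evaluate $\Pi_k$ with all $d$ histories equal to the actual one. Apply (B1) once with a common continuation and once with independent continuations. This gives
$$\|C_k-\Pi_k\|_1\le C'\big(\|C_{k+1}-\Pi_{k+1}\|_1+2\gamma_1+\Lambda_0d\chi^{1/4}\big),$$
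where $C'$ depends only on $A$ and $m_0$. At the last level, $C_{r+1}=\Pi_{r+1}$. Since $r$ is fixed, choosing first $\gamma_1$ and then $\chi$ small makes $\|C_0-\Pi_0\|_1$ arbitrarily small. This proves (6). ∎

## Appendix C: Concavity of the site term

Fix a trial. Let $\xi$ be a finite collection of clauses attached to the central spin $\sigma$, together with their trial variables up to some level. Let $\bar\xi$ be obtained by replacing $\sigma$ with $-\sigma$ in every clause. This operation preserves the law of the clauses.

Call a function $f(\xi)$ *positive* if $f\ge0$ and the kernel $(\xi,\xi')\mapsto f(\xi\cup\bar\xi')$ is positive semidefinite. Positivity is preserved by sums, products and limits. It is also preserved by averaging over independent variables attached to the clauses.

Let $u^\pm(\xi)>0$ be multiplicative over clauses, with $u^+(\bar\xi)=u^-(\xi)$. Put $x=u^+(\xi)/u^-(\xi)$ and $x'=u^+(\xi')/u^-(\xi')$. On $\xi\cup\bar\xi'$, the values of $u^+$ and $u^-$ are $x$ and $x'$, each multiplied by $u^-(\xi)u^-(\xi')$. For $\lambda>0$ and $0<\theta<1$,
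$$(x+x')^{-\lambda}=\frac1{\Gamma(\lambda)}\int_0^\infty e^{-sx}e^{-sx'}s^{\lambda-1}\,ds,$$
$$x^\theta+x'^\theta-(x+x')^\theta=\frac\theta{\Gamma(1-\theta)}\int_0^\infty(1-e^{-sx})(1-e^{-sx'})\,s^{-1-\theta}\,ds,$$
where $\Gamma$ is now Euler's function. Hence $(u^++u^-)^{-\lambda}$ and $(u^+)^\theta+(u^-)^\theta-(u^++u^-)^\theta$ are both positive.

Fix a group. Let $A_l^\pm$ be the value of $e^{m_l\Delta_l}$ when $\sigma$ is frozen at $\pm1$. It is multiplicative over clauses. We claim that
$$e^{m_l\Delta_l[\Phi_{\rm site}]}=A_l^++A_l^--V_l,\qquad V_l\text{ positive}. \tag{C1}$$
At $l=r+1$ this holds with $V_l=0$. Averaging (C1) over level $l$ gives $u^++u^--V$, with $u^\pm$ multiplicative, $V$ positive and $V<u^++u^-$. With $\theta=m_{l-1}/m_l$,
$$(u^++u^--V)^\theta=(u^++u^-)^\theta-\sum_{p\ge1}c_pV^p(u^++u^-)^{\theta-p},\qquad c_p>0.$$
The two positivity statements above now give (C1) at level $l-1$.

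Let $f$ be positive, and let $h(\alpha)$ be its mean over a Poisson collection of mean size $K\alpha$. The union of two independent Poisson collections is Poisson, so the kernel $h(\alpha+\alpha')$ is positive semidefinite. Thus $h$ is log-convex, or identically zero.

- *Case $n<0$.* The quantity $e^{nT[\Phi_{\rm site}]}$ is a product over groups of terms $(u^++u^--V)^{-\lambda_j}$, with $\lambda_j=|n|w_j/m_1$. Expanding in $V$ shows that each term is positive. The site term is therefore $n^{-1}\ln h(\alpha)$ with $h$ log-convex, and so is concave.
- *Case $0<n<1$.* One more step of the induction, with $\theta=n/m_1$, gives $\mathbb Ee^{nT[\Phi_{\rm site}]}=e^{\kappa\alpha}\big(2-e^{-\kappa\alpha}h(\alpha)\big)$ for a constant $\kappa$. Since $e^{-\kappa\alpha}h$ is convex, the logarithm of this expression is concave.
- *Case $n=0$.* Let $n\downarrow0$ with the trial fixed. ∎
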